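\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\e}{\epsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\tX}{\widetilde X}

\title{Limiting Behavior of Hermitian Yang--Mills Metrics\\
on Collapsing Calabi--Yau Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu asked how the Hermitian Yang--Mills metrics of a fixed bundle on a Calabi--Yau manifold behave in a large K\"ahler limit. Fu and Zhang described them for a class of rank two bundles on a product of two elliptic curves.

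We prove a smooth compactness theorem on every elliptically fibered projective Calabi--Yau manifold, in any dimension, for every bundle with $c_1=0$ that is stable near the limit. Nothing is assumed about the singular fibers or the spectral cover. Along a subsequence, the metrics converge in $C^\infty$, modulo gauge, over a Zariski open subset of the base. Distinct sheets of the spectral cover decouple exponentially, and a multiple sheet carries a nilpotent Higgs field solving an equation of Hitchin--Vafa--Witten type. The theorem also covers many bundles on fibrations with higher dimensional fibers. The main step is a $C^0$ estimate, obtained by counting holomorphic sections, which needs neither an approximate solution nor a curvature bound.
\end{abstract}

\section{Introduction}

Yau's theorem \cite{Yau} provides a Ricci-flat metric in every K\"ahler class of a Calabi--Yau manifold. The theorem of Donaldson \cite{Don1,Don2} and Uhlenbeck--Yau \cite{UY} provides a Hermitian Yang--Mills (HYM) metric on every polystable bundle. Neither says what these metrics look like. For Ricci-flat metrics a picture emerges when the fibers of a fibration collapse. It is due to Gross--Wilson \cite{GW} for elliptic K3 surfaces, and to Tosatti \cite{Tos} and Hein--Tosatti \cite{HT} for general fibrations away from the singular fibers.

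Fu \cite[Question~1]{Fu} asked for the behavior of the HYM metrics in such a limit. As a model for elliptic K3 surfaces, he constructed approximate solutions on rank two bundles over a product of elliptic curves, starting from a smooth double spectral cover. Fu and Zhang \cite{FZ} proved that they are exponentially close to the exact solutions. Here we study the question on Calabi--Yau fibrations of arbitrary dimension.

Let $X$ be a projective manifold of dimension $n=m+d$ with trivial canonical bundle. Let $f:X\to B$ be a surjective morphism with connected fibers onto a normal projective variety of dimension $m$, where $m,d\geq1$. Let $\omega_B$ be the restriction to $B$ of a Fubini--Study form, and let $\omega_X>0$ be the curvature of an ample line bundle $A$. Denote by $\omega_\e$ the Ricci-flat metric in the class
\[
[f^*\omega_B+\e^2\omega_X].
\]
This is the family of \cite{Fu,FZ} up to scale. Let $B^\circ\subset B_{\rm reg}$ be the set of regular values of $f$. Over $B^\circ$, the metrics $\omega_\e$ converge to the pullback of a K\"ahler metric $\omega_0$.

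Let $V\to X$ be a holomorphic bundle of rank $r$ with $c_1(V)=0$. Suppose that, for a sequence $\e\to0$, it carries HYM metrics:
\[
\Lambda_{\omega_\e}F_{H_\e}=0.
\]
Then $V$ is semistable on the generic fiber, since a destabilizing subsheaf there would extend to a subsheaf of positive $\omega_\e$-degree for small $\e$. We say that $V$ is of \emph{spectral type} if, on the geometric generic fiber,
\begin{equation}\label{type}
V\cong\bigoplus_a S_a\otimes U_a,
\end{equation}
where the $S_a$ are pairwise non-isomorphic $A$-stable bundles with numerically trivial determinant, and $U_a$ is a successive extension of $r_a$ trivial line bundles. This holds in each of the following cases.
\begin{itemize}
\item The fibers are elliptic curves, and $V$ is \emph{arbitrary} \cite{At}.
\item The fibers are abelian varieties on which $c_2(V)$ vanishes. Indeed, $V$ is then a successive extension of flat line bundles on the fiber \cite[Theorem~2]{Sim}, and distinct ones have no nontrivial extensions.
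\item The fibers are arbitrary, and on the geometric generic fiber $V$ is a sum of stable bundles with $c_1=0$.
\end{itemize}
For elliptic fibers, the $S_a$ are the sheets of the spectral cover of \cite{FMW}, and the $r_a$ are their multiplicities.

The $S_a$ are defined over a finite cover $Y\to B$. Over a suitable Zariski open set $Y^\circ\subset Y$, write $\pi:X^\circ=X\times_BY^\circ\to Y^\circ$, with fibers $X_y$, and put
\[
(V_0,\db_0)=\bigoplus_aS_a\otimes\C^{r_a}.
\]
Let $K_a$ be a metric on $S_a$ which is HYM on every Ricci-flat fiber. Let $\eta_1,\dots,\eta_q$ be $\db$-closed $(0,1)$-forms on $X^\circ$ restricting to a basis of the harmonic $(0,1)$-forms on every fiber. These data are fixed in Section~\ref{prelim}. Write $\langle\eta_\nu,\eta_\mu\rangle$ for the inner product on the fiber, and set
\[
\gamma_a=\frac{\pi_*(\Tr iF_{K_a}\wedge\omega_X^d)}{\operatorname{rk}S_a\cdot\pi_*\omega_X^d}.
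\]

\begin{theorem}\label{main}
Let $V$ be of spectral type; for instance, let $V$ be arbitrary and $d=1$. After passing to a subsequence, there are a dense Zariski open set $Y^*\subset Y^\circ$ and smooth bundle maps $g_\e:V_0\to V$ over $X^*=\pi^{-1}(Y^*)$ with the following properties. On each compact subset of $X^*$, the map $g_\e$ is invertible for small $\e$, and:
\begin{enumerate}
\item[(i)] We have
\[
g_\e^{-1}\db_Vg_\e=\db_0+\e\sum_\nu\phi_{\nu,\e}\,\eta_\nu,
\qquad \phi_{\nu,\e}=\bigoplus_a\Id\otimes\phi^a_{\nu,\e}.
\]
The $\phi^a_{\nu,\e}$ are commuting nilpotent matrices of holomorphic functions of $y$. They converge to matrices $\phi^a_\nu$ of rational functions on $Y$.
\item[(ii)] The metrics $g_\e^*H_\e$ converge in $C^\infty$ to $\bigoplus_aK_a\otimes h_a$, where $h_a$ is a Hermitian metric on $Y^*\times\C^{r_a}$ satisfying
\begin{equation}\label{limit}
\Lambda_{\omega_0}\bigl(iF_{h_a}+\gamma_a\Id\bigr)
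+\sum_{\nu,\mu}\langle\eta_\nu,\eta_\mu\rangle\,[\phi^a_\nu,(\phi^a_\mu)^*]=0.
\end{equation}
\item[(iii)] For every $j$, the blocks of $g_\e^*H_\e$ with $a\neq b$ have $C^j$-norm at most $C_je^{-c_j/\e}$.
\end{enumerate}
\end{theorem}

All $C^j$-norms refer to a fixed metric on $X$. In particular, along the subsequence, the HYM connections converge smoothly modulo gauge over a dense Zariski open subset of $B$. Their curvature is locally bounded there, in the base directions as well as along the fibers.

For elliptic fibers, $R^1f_*\cO_X\cong K_B$ over $B^\circ$. Hence \eqref{limit} is Hitchin's equation when $m=1$, and the Vafa--Witten equation when $m=2$. Nilpotent solutions attached to non-reduced spectral covers are known in physics as T-branes \cite{CCHV,AHK}. They occur already for the tangent bundle of a non-isotrivial elliptic fibration. There $\phi$ is the Kodaira--Spencer map, and \eqref{limit} amounts to the equation $\operatorname{Ric}(\omega_0)=\omega_{WP}$ of \cite{Tos}.

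If $V$ is stable on a fiber, no subsequence is needed and the region of convergence is explicit.

\begin{theorem}\label{stable}
Let $B^s\subset B^\circ$ be the set of points over which the restriction of $V$ is stable, and suppose $B^s\neq\emptyset$. Normalize $\det H_\e$ to be a fixed flat metric. Then $H_\e$ converges in $C^\infty_{\rm loc}(f^{-1}(B^s))$ to the metric with this determinant which is HYM on every Ricci-flat fiber.
\end{theorem}

As in \cite{FZ}, the hard part is the $C^0$ estimate. Their proof starts from a global approximate solution. None is available here, because the Ricci-flat metrics near general singular fibers are not known. The Yang--Mills energy does not help directly either: after normalizing the volume it diverges, and when $m\geq2$ it gives no bound on the curvature in the base directions. Moreover, if $r_a>1$, then $V$ has an infinite dimensional group of local automorphisms, and the right gauge has to be found.

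We use instead the Chern--Weil formula for subbundles of degree zero on the fibers. It bounds their second fundamental forms in $L^2$, uniformly in $\e$. Together with a Poincar\'e inequality for simple bundles, used in the spirit of \cite{FZ}, this controls $H_\e$ on each $S_a$. The gauge is then built from global holomorphic sections, orthonormalized with respect to $H_\e$. They might degenerate in the limit and generate a sheaf of too small a rank. We show that this sheaf is algebraic of controlled degree, so that it would have too few sections. The count is of the kind used by Siegel \cite{Sie} for fields of meromorphic functions. Limits of orthonormal sections were used for HYM connections in \cite{GSTW}, with a fixed K\"ahler metric and bounded energy.

The closest earlier results concern surfaces. On collapsing elliptic K3 surfaces, Datar--Jacob \cite{DJ} proved convergence on generic fibers. Datar--Jacob--Zhang \cite{DJZ} obtained curvature bounds and $L^p_1$ subconvergence away from finitely many fibers. Both papers make non-degeneracy assumptions on the spectral cover. Without singular fibers, HYM metrics in adiabatic classes were constructed by perturbation in \cite{ST,Lam}, and \eqref{limit} is an instance of Lam's family Hermite--Einstein equation. Parallel questions for large Higgs fields are studied on curves in \cite{Mo,SS}, where \cite{SS} also finds nilpotent limits, and in higher dimension in \cite{He,Ch}.

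Our results have three limitations. They do not describe $H_\e$ near the excluded fibers, as \cite{FZ} does in its model. We do not prove that the limit in Theorem~\ref{main} is independent of the subsequence. For $d\geq2$, we do not treat bundles that are not of spectral type.

Section~\ref{prelim} fixes the geometry and collects scalar estimates. Section~\ref{fiber} compares $H_\e$ with the fiberwise HYM metrics. Section~\ref{czero} proves the $C^0$ estimate. Section~\ref{higher} gives the higher-order estimates and finishes both proofs.

\section{Preliminaries}\label{prelim}

Write $\omega_\e=f^*\omega_B+\e^2\omega_X+i\partial\db\varphi_\e$ with $\sup\varphi_\e=0$. Let $\underline\varphi_\e$ be the fiber average of $\varphi_\e$ with respect to $\omega_X^d$, and put $\varphi'_\e=\e^{-2}(\varphi_\e-\underline\varphi_\e)$. We use the following known facts.
\begin{itemize}
\item The functions $\varphi_\e$ are uniformly bounded, $\omega_\e\geq c f^*\omega_B$, and $\varphi'_\e$ is uniformly bounded on compact subsets of $f^{-1}(B^\circ)$ \cite[Theorem~2.1, Lemma~3.1, (3.9)]{Tos}.
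\item On such compact sets, $\varphi_\e$ converges smoothly to the pullback of a potential for $\omega_0$ \cite[Theorem~A]{HT}.
\end{itemize}
Thus $\omega_0\geq c\,\omega_B$, and $\omega_0$ has a bounded potential relative to $\omega_B$. Over $B^\circ$ we have
\[
\omega_\e=f^*\omega_{B,\e}+\e^2\theta_\e,\qquad
\omega_{B,\e}=\omega_B+i\partial\db\underline\varphi_\e,\qquad
\theta_\e=\omega_X+i\partial\db\varphi'_\e.
\]

\begin{lemma}\label{metric}
The forms $\omega_{B,\e}$ and $\theta_\e$ converge in $C^\infty_{\rm loc}$ to $\omega_0$ and to a form $\theta_0$ which is Ricci-flat on the fibers.
\end{lemma}

\begin{proof}
Only $\theta_\e$ needs an argument. Since $\varphi'_\e$ is locally bounded and $\e^2\varphi'_\e$ is locally bounded in every $C^j$, interpolation gives $\|\varphi'_\e\|_{C^j}\leq C_{j,\delta}\e^{-\delta}$ for all $\delta>0$. Let $\rm vol$ be the Calabi--Yau volume form of $X$. Expanding the Monge--Amp\`ere equation gives
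\[
\theta_\e^d\wedge f^*\omega_{B,\e}^m=c_0\,{\rm vol}+O_{C^j}(\e).
\]
So the volume forms of the K\"ahler metrics $\theta_\e|_{X_b}$ converge to the Calabi--Yau volume forms, with all derivatives in the fiber and in $b$. By Yau's theorem and the implicit function theorem, the normalized potential depends smoothly on the volume form and on $b$. Hence $\varphi'_\e$ converges smoothly.
\end{proof}

On a smooth fiber $Z$, holomorphic vector fields and harmonic $(0,j)$-forms are parallel, by Bochner's theorem. This has two consequences.

First, contraction with the K\"ahler form identifies $H^0(T_Z)$ with $H^1(\cO_Z)$. Hence $\tau\mapsto\tau^*A\otimes A^{-1}$ maps $\operatorname{Aut}^0(Z)$ onto $\operatorname{Pic}^0(Z)$. On the geometric generic fiber we can therefore write
\begin{equation}\label{transl}
(\det S_a)^{e}\cong\tau_a^*A\otimes A^{-1},\qquad e\geq1,\quad\tau_a\in\operatorname{Aut}^0.
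\end{equation}
The automorphism $\tau_a$ preserves the holomorphic volume form.

Second, let $\xi_1,\dots,\xi_q$ be commuting nilpotent matrices, and let $U(\xi)$ be the trivial smooth bundle with the operator $\db+\sum\xi_\nu\eta_\nu$. By induction on the rank, its Dolbeault cohomology is computed by the subcomplex of vector-valued harmonic forms. Thus
\begin{equation}\label{unip}
H^0(Z,U(\xi))=\bigcap_\nu\ker\xi_\nu .
\end{equation}
Representing extension classes in this subcomplex shows, again by induction, that every successive extension of trivial line bundles is of the form $U(\xi)$. The matrices commute by integrability, since the $\eta_\nu$ are pointwise independent.

Let $Y$ be the normalization of $B$ in a finite extension of $\C(B)$ over which \eqref{type} and \eqref{transl} are defined. Let $\tX$ be a projective resolution of the main component of $X\times_BY$, with maps $p:\tX\to X$ and $\pi:\tX\to Y$. We choose it so that each $p\circ\tau_a$ is a morphism and each inclusion $S_a\subset S_a\otimes U_a$ extends to a subbundle of $p^*V$. We usually omit pullbacks from the notation.

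Let $L$ be the pullback to $Y$ of a high power of $\cO_B(1)$. Its curvature $\omega_L$ is a multiple of $\omega_B$. By Serre vanishing and the Leray sequence, there are $\db$-closed forms $\tilde\eta_1,\dots,\tilde\eta_q\in A^{0,1}(\tX,L)$ whose classes give a basis of $R^1\pi_*\cO\otimes L$ at the generic point.

Now choose a dense Zariski open set $Y^\circ$, \'etale over $B^\circ$, over which the following hold:
\begin{itemize}
\item $\tX$ coincides with $X\times_BY$, the $\tau_a$ are automorphisms, and \eqref{transl} holds;
\item the $S_a$ are stable and pairwise non-isomorphic on every fiber;
\item $L$ is trivialized, and the classes $[\tilde\eta_\nu]$ form a basis on every fiber.
\end{itemize}
Choose smooth functions $\beta_\nu$ on $X^\circ$ such that $\eta_\nu=\tilde\eta_\nu-\db\beta_\nu$ is harmonic, hence $d$-closed, on every fiber. Let $K_{a,\e}$ be a metric on $S_a|_{X^\circ}$ which is HYM for $\theta_\e$ on every fiber. Fix its scale on each fiber by prescribing the average of $\log\det K_{a,\e}$ relative to a fixed metric. By the implicit function theorem, $K_{a,\e}$ is smooth and converges smoothly to $K_a:=K_{a,0}$.

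From now on, $\Lambda=\Lambda_{\omega_\e}$ and $\Delta=i\Lambda\partial\db$, and norms of forms are taken with respect to $\omega_\e$. Integrals are taken against the probability measure $\mu_\e$ proportional to $\omega_\e^n$, over $\tX$ if no domain is shown. The form $\omega_\e$ is only semipositive on $\tX$. This is harmless, since global integration by parts is always applied to smooth forms wedged with $\omega_\e^{n-1}$.

For $\Omega\Subset Y^\circ$ we put $X_\Omega=\pi^{-1}(\Omega)$. \emph{Locally bounded} means bounded on each $X_\Omega$, uniformly for small $\e$. Splitting into vertical and horizontal directions gives
\[
\Lambda=\e^{-2}\Lambda_{\rm v}+\Lambda_{\rm h}.
\]
Here $\Lambda_{\rm v}$ contracts the restriction to a fiber with $\theta_\e$, and the coefficients of $\Lambda_{\rm h}$ converge smoothly. In particular, $\Lambda F_{K_{a,\e}}$ and $\Lambda\partial\eta_\nu$ are locally bounded with all derivatives.

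Since $\omega_B^{m+1}=0$, a line bundle $M$ on $\tX$ of degree zero on the general fiber satisfies
\begin{equation}\label{deg}
\int i\Lambda F_M=O(1).
\end{equation}
Similarly, for a fixed K\"ahler form $\tilde\omega$ on $\tX$,
\begin{equation}\label{escape}
\int(\Lambda\omega_L+\e^2\Lambda\tilde\omega)\leq C,\qquad
\inf_\Omega\,\limsup_{\e\to0}\int_{\tX\setminus X_\Omega}(\Lambda\omega_L+\e^2\Lambda\tilde\omega)=0.
\end{equation}
Indeed, the total masses are ratios of intersection numbers. By Lemma~\ref{metric} the measures converge on $X^\circ$. No mass is lost in the limit, because the bounded potential gives $\int_{Y^\circ}\omega_0^j\wedge\omega_B^{m-j}=\int_Y\omega_B^m$ for all $j$ \cite{BT}.

\begin{lemma}\label{scalar}
The following hold with constants independent of $\e$.
\begin{enumerate}
\item[(1)] Let $\Omega$ lie in a fixed compact subset of $Y^\circ$, and let $\Omega'\subset\Omega$ have distance at least $\delta$ from $\partial\Omega$. If $\Delta u\geq-C_0$ on $X_\Omega$, where $C_0\geq0$, then
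\[
\sup_{X_{\Omega'}}u\leq C\delta^{-\kappa}\Bigl(C_0+\int_{X_\Omega}u_+\Bigr),\qquad\kappa=\kappa(n).
\]
\item[(2)] Suppose that $\int_{\{t<u<t+1\}}|\nabla u|^2\leq C_0$ for all real $t$. Then there is a number $c$ such that $\int_{X_\Omega}|u-c|\leq C_\Omega(1+C_0)$ for all $\Omega$. The hypothesis holds if $u$ is smooth on $\tX$ and $\int|\Delta u|\leq C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally, $\mu_\e$ is comparable to a fixed measure, and $|\nabla u|$ dominates the gradient for a fixed metric. Cutoff functions pulled back from $Y^\circ$ have bounded derivatives. So Moser iteration with a fixed Sobolev inequality proves (1).

For (2) we use truncation, as in \cite{BG}. We may assume that $\Omega$ is smooth and connected. Let $c$ be a median of $u$ on $X_\Omega$. For $t\geq1$, the Sobolev--Poincar\'e inequality applied to $\min((u-c)_+,t)$ gives
\[
\mu_\e(X_\Omega\cap\{u>c+t\})\leq(CC_0/t)^{n/(n-1)}.
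\]
This is integrable in $t$, and the same applies to $-u$. The resulting bound lets us replace $c$ by the average of $u$ over one fixed domain. For the last assertion, multiply $\Delta u$ by $\min((u-t)_+,1)$ and integrate.
\end{proof}

The next lemma connects the local models with the global geometry. Its proof uses the Ricci-flat equation in place of any information near the singular fibers.

\begin{lemma}\label{line}
The bundle $\det S_a$ has smooth metrics on $\tX$, depending on $\e$, which satisfy $\int|\Lambda F|\leq C$ and are locally uniformly equivalent to a fixed metric.
\end{lemma}

\begin{proof}
Put $p'=p\circ\tau_a$. Then $(\det S_a)^e\cong p'^*A\otimes p^*A^{-1}\otimes\cO(\Sigma)$, with $\Sigma$ supported outside $X^\circ$. The function
\[
\e^{-2}(p'^*\varphi_\e-p^*\varphi_\e)=p'^*\varphi'_\e-p^*\varphi'_\e
\]
is smooth on $\tX$ and locally bounded. It defines a metric on $p'^*A\otimes p^*A^{-1}$ with curvature $\e^{-2}(p'^*\omega_\e-p^*\omega_\e)$. The forms $p'^*\omega_\e$ and $p^*\omega_\e$ have the same volume form. By the arithmetic--geometric mean inequality, the contraction of this curvature is nonnegative. So its $L^1$-norm is bounded, by \eqref{deg}.

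For a component of $\Sigma$ with defining section $\varsigma$, divide a fixed metric by $|\varsigma|^2+\delta$. The new curvature is at least $-C\delta(|\varsigma|^2+\delta)^{-1}\tilde\omega$. For small $\delta=\delta(\e)$, the contraction of this lower bound has $L^1$-norm at most one. Apply \eqref{deg} again.
\end{proof}

\section{Comparison with the Fiberwise HYM Metrics}\label{fiber}

Fix $S=S_a$, of rank $s$. Let $h=K_{a,\e}^{-1}(H_\e|_S)$ be the relative endomorphism on $X^\circ$.

\begin{proposition}\label{vert}
We have $\int|\Lambda F_{H_\e|_S}|\leq C$. Moreover, there are numbers $c_\e$ such that $e^{-c_\e}h$ is locally bounded and $\log h-c_\e\Id$ is locally bounded in $L^1$.
\end{proposition}

\begin{proof}
Since $S$ is a holomorphic subbundle of a HYM bundle, $i\Lambda F_{H_\e|_S}\leq0$. The first claim follows from \eqref{deg}. Put
\[
u=\log\Tr h,\qquad v=\tfrac1s\log\det h\leq u,\qquad \hat h=h/\Tr h.
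\]
Compare $\det(H_\e|_S)$ with the metric of Lemma~\ref{line}. By Lemma~\ref{scalar}(2), there are $c_\e$ such that $v-c_\e$ is locally bounded in $L^1$. It remains to bound
\[
M(\Omega)=1+\sup_{X_\Omega}(u-c_\e)_+ .
\]

We have $u=\log|\iota|^2$, where $\iota:(S,K_{a,\e})\to(V,H_\e)$ is the inclusion. Let $(\nabla\iota)^\perp$ be the component of $\nabla\iota$ orthogonal to $\iota$. Since $\hat h=\iota^*\iota/|\iota|^2$, the Bochner formula gives, locally,
\begin{equation}\label{boch}
\Delta u\geq\frac{|(\nabla\iota)^\perp|^2}{|\iota|^2}-C\geq c|\nabla\hat h|^2-C.
\end{equation}
As $S$ is simple on each fiber, the Poincar\'e inequality for trace-free endomorphisms gives
\[
\int_{X_y}|\hat h-\Id/s|^2\leq C\e^2\int_{X_y}|\nabla\hat h|^2.
\]
Let $\mathcal B=\{|\hat h-\Id/s|>1/2s\}$. If $\chi\in C_c^\infty(Y^\circ)$ satisfies $0\leq\chi\leq1$ and $\chi=1$ on $\Omega$, we obtain
\begin{equation}\label{bad}
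\mu_\e(\mathcal B\cap X_\Omega)\leq C_\Omega\,\e^2\Bigl(C'+\int\chi\Delta u\Bigr),
\end{equation}
where $C'$ depends only on a compact set containing the support of $\chi$. Outside $\mathcal B$ we have $u\leq v+\log2s$. Hence Lemma~\ref{scalar}(1) gives
\begin{equation}\label{M1}
M(\Omega')\leq C\delta^{-\kappa}\bigl(1+\mu_\e(\mathcal B\cap X_\Omega)\,M(\Omega)\bigr).
\end{equation}

We first show that $\e^2M(\Omega)\to0$. Define $\tilde u$ like $u$, but using a fixed smooth metric on $S\to\tX$. Then $u-\tilde u$ is locally bounded, and $\Delta\tilde u\geq-C\Lambda\tilde\omega$ on $\tX$. Therefore
\[
\int\chi\Delta u=\int(u-\tilde u)\Delta\chi-\int(1-\chi)\Delta\tilde u
\leq C_\chi+C\int(1-\chi)\Lambda\tilde\omega.
\]
Insert this in \eqref{bad}, let $\e\to0$, and then let $\chi$ increase to $1$. By \eqref{escape}, $\mu_\e(\mathcal B\cap X_\Omega)\to0$.

Also $\int|\Delta\tilde u|\leq C\e^{-2}$. So $u$ differs from a constant by $O(\e^{-2})$ in $L^1(X_\Omega)$. This constant is $c_\e+O(\e^{-2})$, because $u-c_\e$ is bounded on a set of definite measure. Lemma~\ref{scalar}(1) gives $M(\Omega)\leq C\e^{-2}$ for all $\Omega$. Now \eqref{M1} gives $\e^2M(\Omega)\to0$ for all $\Omega$.

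Next, choose $\chi$ supported in the $\delta$-neighborhood of $\Omega$, and integrate by parts in \eqref{bad}. The negative part of $u-c_\e$ is controlled by $v-c_\e$. Combining with \eqref{M1}, we find for nested domains at distance $\delta$ that
\begin{equation}\label{M2}
M(\Omega')\leq C\delta^{-\kappa-2}\bigl(1+\e^2M(\Omega)^2\bigr).
\end{equation}
Let $\Omega_j$ be the $2^{-j}\delta_0$-neighborhood of $\Omega$, and put $x_j=\e^2M(\Omega_j)$. Then
\[
x_{j+1}\leq C^{j+1}(\e^2+x_j^2).
\]
Suppose that $x_j>\e$ for all $j$. Then $x_{j+1}\leq2C^{j+1}x_j^2$. For small $\e$ the number $x_0$ is small, so $x_j\to0$, a contradiction. Thus $M(\Omega)\leq\e^{-1}$. Since $\Omega$ is arbitrary, one more application of \eqref{M2} shows that $M$ is bounded.
\end{proof}

\section{The Global $C^0$ Estimate}\label{czero}

Put $K_\e=\bigoplus_aK_{a,\e}\otimes\Id$, a metric on $V_0$. This section proves the following.

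\begin{theorem}\label{C0}
After passing to a subsequence, there are $Y^*$ and $g_\e$ satisfying Theorem~\ref{main}(i) such that, on each compact subset of $X^*$ and for small $\e$,
\[
C^{-1}K_\e\leq g_\e^*H_\e\leq CK_\e .
\]
\end{theorem}

We begin with a form of the Chern--Weil formula. Let $G\to\tX$ be a Hermitian bundle with two holomorphic structures, $\db'$ and $\db=\db'+b$. Assume that the Chern curvature $F'$ of $\db'$ satisfies, for some $k\geq0$,
\begin{equation}\label{hyp}
\int|i\Lambda F'-k\Lambda\omega_L\Id|+\int|b|^2\leq C_0.
\end{equation}

\begin{lemma}\label{graph}
Let $\Psi:\cO^N\to(G,\db)$ be holomorphic, and let $P$ be the orthogonal projection of $\cO^N\oplus G$ onto its graph. Put $\Pi=(1+\Psi^*\Psi)^{-1}$, the upper left block of $P$, and $\mathcal A=k\int\Tr(1-\Pi)\,\Lambda\omega_L$. Then
\[
\int|\db P|^2\leq\mathcal A+C(1+\sqrt{\mathcal A}),
\]
where $C$ depends only on $C_0$ and the rank of $G$. Consequently, if $\psi\neq0$ is a holomorphic section, then $\log|\psi|$ differs from a constant by a function which is locally bounded in $L^1$, uniformly in $\psi$.
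\end{lemma}

\begin{proof}
Let $P_G$ be the lower right block of $P$. Then $0\leq P_G\leq1$ and $\Tr P_G=\Tr(1-\Pi)$. The graph is a trivial holomorphic subbundle, so the Chern--Weil formula reads
\[
\int|\db P|^2=\int\Tr(P_G\,i\Lambda F),\qquad F=F'+d'(b-b^*)+(b-b^*)^2.
\]
The first and third terms of $F$ contribute at most $\mathcal A+C$. After integration by parts, the second contributes at most $C\|b\|_{L^2}(\|\db P\|_{L^2}+\|b\|_{L^2})$. This proves the inequality.

For $\Psi=e^{-t}\psi$ we have $\Pi=(1+e^{-2t}|\psi|^2)^{-1}$, and $\mathcal A$ is bounded by \eqref{escape}. So $\log|\psi|$ satisfies the hypothesis of Lemma~\ref{scalar}(2).
\end{proof}

Maps $S_a\to V$ see only a part of $S_a\otimes U_a$. To see all of it, we twist by a universal unipotent bundle. For multi-indices $I\in\mathbb N^q$, define
\[
\mathcal J=\bigoplus_{|I|\leq r}L^{-|I|},\qquad
(T_\nu\psi)_I=\psi_{I+e_\nu},\qquad
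\db_{\mathcal J}=\db-\e\sum_\nu\tilde\eta_\nu T_\nu,
\]
where $\psi_I=0$ for $|I|>r$. The operator $\db_{\mathcal J}$ is integrable. Multiplying $\psi_I$ by $\e^{|I|}$ shows that the isomorphism class of $\mathcal J$ is independent of $\e$. Fix $a$, and put
\[
G_k=\Hom(S_a,V)\otimes\mathcal J\otimes L^k,\qquad W_k=H^0(\tX,G_k).
\]
Over $X^\circ$ we apply the automorphism $\exp(-\e\sum\beta_\nu T_\nu)$, which tends to the identity. A holomorphic section then becomes a family of smooth maps $\psi_I:S_a\to V$ with
\begin{equation}\label{jets}
\db\psi_I=\e\sum_\nu\eta_\nu\,\psi_{I+e_\nu}.
\end{equation}

On a very general fiber, $V=\bigoplus_bS_b\otimes U(\xi^b)$. Neither $\Hom(S_a,S_b)$ for $b\neq a$ nor the trace-free part of $\End S_a$ has a nonzero section. By \eqref{unip}, the solutions of \eqref{jets} on this fiber are therefore
\[
\psi_I=\e^{-|I|}\Id\otimes(\xi^a)^Iw,\qquad w\in\C^{r_a}.
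\]
So $\pi_*G_0$ has rank $r_a$. With $\ell=L^m/m!$, we get
\begin{equation}\label{dim}
\dim W_k=r_a\ell k^m+O(k^{m-1}).
\end{equation}

We use two metrics on $G_k$.
\begin{itemize}
\item The \emph{global} metric is induced by $H_\e$, by $e^{-c_\e}H_\e|_{S_a}$, and by the fixed metric on $L$. It satisfies \eqref{hyp}, with $b=-\e\sum\tilde\eta_\nu T_\nu$ and with $C_0$ independent of $k$ and $\e$. This follows from Proposition~\ref{vert} and \eqref{escape}.
\item The \emph{local} metric, defined over $X^\circ$, is $|\psi|^2=\sum_I|\psi_I|^2_{K_{a,\e},H_\e}$. Its mean curvature is locally bounded, because $\Lambda F_{K_{a,\e}}$, $\Lambda\partial\eta_\nu$ and $\e|\eta_\nu|$ are.
\end{itemize}
By Proposition~\ref{vert}, the logarithm of their ratio is locally bounded in $L^1$. Unless stated otherwise we use the local metric. We give $W_k$ the $L^2$ inner product over one fixed domain $X_{\Omega_0}$.

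\begin{lemma}\label{sections}
Fix $k$, and let $\psi\in W_k$ have norm one. Then $\psi$ is locally bounded, each $\nabla\psi_I$ is locally bounded in $L^2$, and $\log|\psi|$ is locally bounded in $L^1$, uniformly in $\psi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{graph}, $\log|\psi|-c$ is locally bounded in $L^1$ for some number $c$. Since $\Delta\log|\psi|\geq-C$ locally, Lemma~\ref{scalar}(1) gives $\log|\psi|\leq c+C$. The normalization then bounds $c$ from below, and by Jensen's inequality also from above. Finally, integrate $\Delta|\psi|^2\geq|\nabla\psi|^2-C|\psi|^2$ against a cutoff function.
\end{proof}

Choose an orthonormal basis of $W_k$, and view it as a map $\Psi:\cO^N\to G_k$. The Gram matrices $\Gamma_\e=\Psi^*\Psi$ are locally bounded in $L^\infty\cap W^{1,2}$. For a fixed metric, their vertical derivatives are $O(\e)$ in $L^2_{\rm loc}$. Along a subsequence, chosen for all $k$ at once, $\Gamma_\e$ converges in $L^2_{\rm loc}$ and almost everywhere to a matrix function $\Gamma$ on $Y^\circ$. By Lemma~\ref{sections} and Fatou's lemma,
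\begin{equation}\label{inj}
w^*\Gamma w>0\ \text{ almost everywhere, for each fixed }0\neq w\in\C^N.
\end{equation}

\begin{proposition}\label{rank}
For some $k$, the matrix $\Gamma$ has rank at least $r_a$ almost everywhere.
\end{proposition}

\begin{proof}
\emph{Step 1: the kernel of $\Gamma$ is weakly holomorphic.}
Let $\Pi$ be the orthogonal projection onto $\ker\Gamma$. Let $\Gamma'_\e$ be the Gram matrix for the global metric. Choose $R_\e\to\infty$ so slowly that $R_\e^2(\Gamma_\e-\Gamma)\to0$ in $L^1_{\rm loc}$, and put $\Pi_\e=(1+R_\e\Gamma'_\e)^{-1}$. On each $X_\Omega$, outside a set whose measure tends to zero, we have
\[
(1+R_\e^{3/2}\Gamma_\e)^{-1}\leq\Pi_\e\leq(1+R_\e^{1/2}\Gamma_\e)^{-1}.
\]
Hence $\Pi_\e\to\Pi$ locally in measure.

Apply Lemma~\ref{graph} to $R_\e^{1/2}\Psi$, with the global metric. It shows that $\db P$ is bounded in $L^2$, so $\Pi\in W^{1,2}_{\rm loc}(Y^\circ)$. If $E$ is the lower left block of $P$, the identity $(1-P)\db P=0$ gives
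\[
(1-\Pi_\e)\db\Pi_\e=E^*\db E.
\]
Here $E$ is bounded, and $E^*E=\Pi_\e(1-\Pi_\e)\to0$ locally in measure. Therefore $(1-\Pi)\db\Pi=0$.

By the regularity theorem of Uhlenbeck--Yau \cite{UY,Pop}, which is local, a $W^{1,2}$ projection satisfying this equation is the projection onto a coherent subsheaf. Thus $\Gamma$ has a constant rank $\rho_k$ almost everywhere, and $\Pi$ defines a meromorphic map from $Y^\circ$ to a Grassmannian.

Measure degrees on $Y$ with respect to $\omega_B$, normalized so that $\deg L=\lim\int\Lambda\omega_L$. Since $\Tr(1-\Pi_\e)$ is bounded by the rank of $G_k$, \eqref{escape} gives $\mathcal A\to k\rho_k\deg L$. By lower semicontinuity,
\begin{equation}\label{energy}
\frac{\int_{Y^\circ}|\db\Pi|^2_{\omega_0}\,\omega_0^m}{\int_{Y^\circ}\omega_0^m}
\leq k\rho_k\deg L+C(1+\sqrt k),
\end{equation}
with $C$ independent of $k$.

\emph{Step 2: the kernel is algebraic.}
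Near a general point of a divisor in $Y\setminus Y^\circ$, the map $Y\to B$ has the form $(z_1^{e'},z_2,\dots,z_m)$. Since $\omega_0\geq c\,\omega_B$, \eqref{energy} shows that $\Pi$ has finite area on almost every punctured $z_1$-disc. It therefore extends across the puncture of almost every such disc. By Levi's extension theorems \cite{Siu}, it extends meromorphically across the general point of the divisor, and then across the remaining set of codimension two. So $\Pi$ is rational, and it defines a torsion-free quotient $\cO_Y^N\to\mathcal Q_k$ of rank $\rho_k$.

On a resolution of this rational map, the curvature of $\det\mathcal Q_k$ is a smooth semipositive form. Its contraction with $\omega_0$ is $|\db\Pi|^2_{\omega_0}$. Since $\omega_0$ has a bounded potential, the left side of \eqref{energy} equals $\deg\mathcal Q_k$. Moreover, $\C^N\to H^0(Y,\mathcal Q_k)$ is injective by \eqref{inj}. Thus
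\begin{equation}\label{Q}
\deg\mathcal Q_k\leq k\rho_k\deg L+C(1+\sqrt k),\qquad \dim W_k\leq h^0(\mathcal Q_k).
\end{equation}

\emph{Step 3: counting sections.}
The ranks $\rho_k$ are bounded. Let $\rho=\rho_{k_0}$ be the largest. Choose basis elements $\psi_1,\dots,\psi_\rho\in W_{k_0}$ whose limiting Gram matrix is invertible almost everywhere. Let $k>k_0$. For $\lambda\in H^0(Y,L^{k-k_0})$, the sections $\lambda\psi_j\in W_k$ have bounded norm. Along a further subsequence, their coordinates in the orthonormal basis converge to vectors $w_j(\lambda)\in\C^N$, linear in $\lambda$. Passing to the limit in the Gram matrices shows that, for almost every $y$,
\[
\lambda'(y)w_j(\lambda)-\lambda(y)w_j(\lambda')\in\ker\Gamma(y).
\]
It also shows that $w_1(\lambda),\dots,w_\rho(\lambda)$ are independent modulo $\ker\Gamma(y)$ when $\lambda(y)\neq0$.

Since $L$ is globally generated, the maps $\lambda\mapsto w_j(\lambda)$ therefore define an injection
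\[
(L^{k-k_0})^{\oplus\rho}\longrightarrow\mathcal Q_k .
\]
In particular, $\rho_k=\rho$. By \eqref{Q}, the determinant of this injection vanishes on an effective Weil divisor $D_k$ of degree $O(\sqrt k)$. By Cramer's rule and the normality of $Y$,
\[
h^0(\mathcal Q_k)\leq\rho\,h^0\bigl(L^{k-k_0}(D_k)\bigr).
\]
Take a finite map $Y\to\mathbb P^m$ given by sections of $L$. Pushing $D_k$ forward and pulling it back, we see that $D_k$ is contained in a member of $|L^j|$ with $j=O(\sqrt k)$. Hence
\[
\dim W_k\leq\rho\,h^0(L^{k+j})=\rho\ell k^m+o(k^m).
\]
Comparison with \eqref{dim} gives $\rho\geq r_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C0}]
For each $a$, Proposition~\ref{rank} provides $k_a$ and unit sections $\psi^a_1,\dots,\psi^a_{r_a}\in W_{k_a}$ whose limiting Gram matrix $\Gamma^a$ is invertible almost everywhere. Their components with $I=0$ define
\[
g_\e=(\psi^a_{j,0})_{a,j}:V_0\longrightarrow V.
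\]
This map is locally bounded with respect to $K_\e$ and $H_\e$.

For small $\e$, the $\psi^a_j$ form a basis of $\pi_*G_{k_a}$ over $\C(Y)$. In this basis the $T_\nu$ are given by commuting nilpotent matrices $\phi^a_{\nu,\e}$ of rational functions. Equation \eqref{jets} gives
\begin{equation}\label{dg}
\db g_\e=\e\,g_\e\sum_\nu\phi_{\nu,\e}\eta_\nu .
\end{equation}
Since the $\phi_{\nu,\e}$ are trace-free, $\det g_\e$ is holomorphic. It is unchanged if we undo the automorphism $\exp(-\e\sum\beta_\nu T_\nu)$. Hence it extends to a holomorphic section over $\tX$ of the fixed line bundle
\[
\mathcal L=\det V\otimes\bigotimes_a\bigl((\det S_a)^{-1}\otimes L^{k_a\operatorname{rk}S_a}\bigr)^{r_a}.
\]

We first bound $\det g_\e$ from below at one point. By Fubini's theorem and Fatou's lemma, we can choose $y\in Y^\circ$ and a subsequence with the following properties. Every $\Gamma^a(y)$ is invertible, and the Gram matrices converge to $\Gamma^a(y)$ in $L^2(X_y)$. Moreover, for a fixed metric on $X_y$,
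\begin{equation}\label{onefiber}
\|\nabla\psi^a_{j,I}\|_{L^2(X_y)}\leq C\e .
\end{equation}
Along a further subsequence, the products $(\psi^a_{j,I})^*\psi^b_{l,J}$ converge in $L^2(X_y)$ to parallel sections of $\Hom(S_b,S_a)$. By stability, these are zero for $a\neq b$ and scalars for $a=b$.

Let $\psi=\sum_jw_j\psi^a_j$ with $w$ constant, and suppose that $\psi_I\to0$ in $L^2(X_y)$. Put $J=I+e_\nu$. On $X_y$ we have
\[
\e^{-1}\db\Tr(\psi_J^*\psi_I)=\e^{-1}\Tr\bigl((\partial\psi_J)^*\psi_I\bigr)+\sum_\mu\eta_\mu\Tr(\psi_J^*\psi_{I+e_\mu}).
\]
The first term on the right tends to zero in $L^1$, by \eqref{onefiber}. The coefficients of the $\eta_\mu$ tend to constants. These constants vanish, because the left side is $\db$-exact and the classes $[\eta_\mu]$ are independent. Taking $\mu=\nu$ gives $\psi_J\to0$. By induction, $\psi_0\to0$ implies $\psi\to0$, and hence $w=0$.

It follows that $g_\e^*g_\e$ converges in $L^2(X_y)$ to a positive definite parallel endomorphism. So $u=\log|\det g_\e|$ is at least $-C$ at some point of $X_y$.

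Give $\mathcal L$ the metric induced by $\det H_\e$, by Lemma~\ref{line}, and by the metric on $L$. Lemma~\ref{graph} shows that $u-c'_\e$ is locally bounded in $L^1$ for some numbers $c'_\e$. Locally we have $u\leq C$ and $\Delta u\geq-C$. The first inequality bounds $c'_\e$ from above. The second, with Lemma~\ref{scalar}(1) and the lower bound at one point, bounds it from below. Thus $u$ is locally bounded in $L^1$.

After rescaling and passing to a subsequence, $\det g_\e$ converges in $H^0(\tX,\mathcal L)$ to a nonzero section. Since $\mathcal L$ has degree zero on the fibers, the zero set of this section in $X^\circ$ is a union of fibers. Let $Y^*$ be the complement of its image. On a compact subset of $X^*$, $\det g_\e$ has no zeros for small $\e$, and so $|\Delta u|\leq C$. Lemma~\ref{scalar}(1), applied to $-u$, gives $u\geq-C$. Therefore $g_\e^{-1}$ is bounded, which is the $C^0$ estimate.

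Finally, $g_\e\phi_{\nu,\e}=(\psi^a_{j,e_\nu})_{a,j}$ is locally bounded. So the $\phi^a_{\nu,\e}$ are holomorphic and bounded on compact subsets of $Y^*$, and a subsequence converges. By Cramer's rule, their entries are quotients of sections from fixed finite dimensional spaces. Normalize the denominators to have norm one. The numerators are then bounded, so the limits are rational. With \eqref{dg}, this proves Theorem~\ref{main}(i).
\end{proof}

\section{Higher-Order Estimates and the Limit}\label{higher}

We work over small balls in $Y^*$, and write $g_\e^*H_\e=K_\e h$ with $C^{-1}\leq h\leq C$. Let $\nabla$ be the Chern connection of $(\db_0,K_\e)$, and put
\[
D=(\e^{-1}\nabla_{\rm v},\nabla_{\rm h}).
\]
The norm of $Du$ for a fixed metric is comparable to $|\nabla u|$. Sobolev norms $H^j$ below are taken for a fixed metric. There is a parallel splitting
\[
\End V_0=\mathcal C\oplus\mathcal C^\perp,\qquad
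\mathcal C=\bigoplus_a\Id\otimes\End\C^{r_a}.
\]
The connection on $\mathcal C$ is trivial, and $\mathcal C^\perp$ has no parallel section on any fiber.

The forms $\eta_\nu$ are closed on the fibers, and $\e|\eta_\nu|$ is bounded. Hence, for every constant positive $\mathfrak h\in\mathcal C$, the metric $K_\e\mathfrak h$ has bounded mean curvature with respect to $g_\e^{-1}\db_Vg_\e$. For the same reason, the HYM equation takes the form
\begin{equation}\label{eqh}
\nabla^*\nabla h=\mathcal F(h,Dh).
\end{equation}
Here $\mathcal F$ is a polynomial of degree two in $Dh$. Its coefficients are smooth functions of $h$ and of the point, bounded in $C^\infty$ uniformly in $\e$.

Dilating a ball of radius $\varrho\geq c\e$ in the base to unit size produces data of the same kind, with $\e/\varrho$ in place of $\e$. So Lemma~\ref{scalar}(1) and the next lemma hold uniformly after such dilations.

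\begin{lemma}\label{boot}
If $Dh$ is bounded over a ball, then $h$ and $Dh$ are bounded in every $C^j$ over smaller balls, uniformly in $\e$.
\end{lemma}

\begin{proof}
We claim that sections $u$ of $\End V_0$ satisfy the uniform interior estimate
\begin{equation}\label{lin}
\|Du\|_{H^{j+1}(X_{\Omega'})}\leq C\mathcal N,\qquad
\mathcal N=\|\nabla^*\nabla u\|_{H^j(X_\Omega)}+\|Du\|_{H^j(X_\Omega)}+\|u\|_{H^j(X_\Omega)}.
\end{equation}
We may treat $\mathcal C$ and $\mathcal C^\perp$ separately. Trivialize the fibration smoothly, and write $\nabla^*\nabla$ in divergence form for a product measure. Let $w$ be obtained from $u$ by $j+1$ covariant derivatives along coordinate fields of the base and fixed vertical fields. Commutators of these fields with vertical fields are vertical. On $\mathcal C^\perp$, the Poincar\'e inequality on the fibers gives $\|u\|_{H^j}\leq C\e\mathcal N$ by induction, and this controls the curvature terms in the commutators. On $\mathcal C$ there are no curvature terms.

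Differentiate the equation and test with $\chi^2w$, where $\chi$ is a cutoff function on the base. This gives
\[
\|\chi Dw\|_{L^2}^2\leq C\mathcal N^2+C\e^{-1}\mathcal N\,\|\chi^2w\|_{L^2}.
\]
The last term comes from commuting derivatives with the vertical divergence. There are three cases.
\begin{itemize}
\item On $\mathcal C^\perp$, we have $\|\chi w\|_{L^2}\leq C\e\|\chi Dw\|_{L^2}$, so the term is absorbed.
\item On $\mathcal C$, if $w$ involves a vertical derivative, then $\|w\|_{L^2}\leq C\e\mathcal N$.
\item On $\mathcal C$, if all derivatives are in the base, they commute with the divergence and the term is absent.
\end{itemize}
This proves \eqref{lin}.

If $h$ and $Dh$ are bounded, Moser's product estimates give $\|\mathcal F(h,Dh)\|_{H^j}\leq C(1+\|Dh\|_{H^j})$. The lemma follows from \eqref{eqh} and \eqref{lin} by induction on $j$.
\end{proof}

\begin{proposition}\label{grad}
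The tensors $h$ and $Dh$ are bounded in every $C^j$ on compact subsets of $X^*$.
\end{proposition}

\begin{proof}
It suffices to bound $Dh$. The metrics $\e^{-2}\omega_\e$ have locally bounded geometry. The interior estimate of Bando--Siu \cite[Proposition~1]{BS}, \cite[Theorem~C.1]{JW} bounds the gradient of a HYM metric which is uniformly equivalent to a smoothly bounded one. It gives $|Dh|\leq C/\e$.

Suppose that $\operatorname{dist}(y,\partial\Omega)\sup_{X_y}|Dh|$ is unbounded on a ball $\Omega\Subset Y^*$. Let $y_\e$ maximize it, and put $1/\varrho=\sup_{X_{y_\e}}|Dh|$. Along a subsequence, $y_\e\to y_0$, $\varrho\to0$, $\varrho\geq c\e$, and $|Dh|\leq2/\varrho$ over $B(y_\e,\varrho)$. After dilation, Lemma~\ref{boot} bounds $\varrho Dh$ in $C^1$. Hence
\begin{equation}\label{conc}
\varrho^{2-2m}\int_{X_{B(y_\e,\varrho)}}|Dh|^2\geq c>0.
\end{equation}

For constant $\mathfrak h\in\mathcal C$ with $C^{-1}\leq\mathfrak h\leq C$, put
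\[
\sigma=\Tr(\mathfrak h^{-1}h)+\Tr(h^{-1}\mathfrak h)-2r.
\]
This is comparable to $|h-\mathfrak h|^2$. The standard formula for the Laplacian of the trace of a relative endomorphism gives
\begin{equation}\label{trace}
\Delta\Tr h\geq c|Dh|^2-C,\qquad \Delta\sigma\geq c|Dh|^2-C.
\end{equation}
By the first inequality, $Dh$ is locally bounded in $L^2$. So a subsequence of $h$ converges in $L^2$ to a bounded $\mathcal C$-valued function $h_0$ on the base, and
\[
\Delta_{\omega_0}\Tr h_0\geq c|\nabla h_0|^2-C.
\]
The Riesz measure of a bounded subharmonic function has vanishing $(2m-2)$-dimensional density at every point. Thus $R^{2-2m}\int_{B(y_0,R)}|\nabla h_0|^2\to0$ as $R\to0$.

Let $\mathfrak h$ be the average of $h_0$ over $B(y_0,R)$. The Poincar\'e inequality and the dilated form of Lemma~\ref{scalar}(1) give
\[
\lim_{R\to0}\,\limsup_{\e\to0}\,\sup_{X_{B(y_0,R/2)}}\sigma=0.
\]
Now integrate the second inequality in \eqref{trace} against a cutoff function of $B(y_\e,2\varrho)$. The left side of \eqref{conc} is at most $C\sup\sigma+C\varrho^2$. For small $R$ this is a contradiction.
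\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is contained in Theorem~\ref{C0}. By Proposition~\ref{grad} and \eqref{eqh}, the fiber Laplacian of $h$ is $O(\e^2)$ in every $C^j$. Hence
\[
h=h'(1+\e^2h''),
\]
where $h'$ is a $\mathcal C$-valued function on the base, and $h'$, $h''$ are locally bounded in $C^\infty$. Along a subsequence, $h'\to\bigoplus\Id\otimes h_a$ smoothly.

Compute the mean curvature of $K_\e h$ for the operator $\db_0+\e\sum\phi_{\nu,\e}\eta_\nu$. Since $\Lambda_{\rm v}F_{K_\e}=0$ and the $\eta_\nu$ are closed on the fibers, we obtain
\[
0=i\Lambda_{\rm h}F_{K_\e h'}
+\sum_{\nu,\mu}i\Lambda_{\rm v}(\bar\eta_\mu\wedge\eta_\nu)\,[\phi_{\nu,\e},\phi_{\mu,\e}^*]
+i\Lambda_{\rm v}\db_0\partial_0h''+O(\e).
\]
Here $F_{K_\e h'}$ is computed with $\db_0$, and adjoints are taken for $h'$. Project to $\mathcal C$ and average over a fiber. The term containing $h''$ drops out. The form $\Tr iF_{K_a}$ vanishes on the fibers, so the fiber average of its horizontal part is $\operatorname{rk}S_a\cdot\gamma_a$. Letting $\e\to0$ gives \eqref{limit}, which proves (ii).

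For (iii), let $P_a$ be the projection of $V_0$ onto $S_a\otimes\C^{r_a}$. It is holomorphic for $g_\e^{-1}\db_Vg_\e$. Use the metric $g_\e^*H_\e$ and its Chern connection, and put
\[
\zeta=P_a-P_a^*=h^{-1}[h,P_a].
\]
Then $|\zeta|^2=2|P_a|^2-2\Tr P_a$. The Bochner formula for $P_a$ therefore gives $\Delta|\zeta|^2\geq c|\nabla\zeta|^2$. Since $[h,P_a]\in\mathcal C^\perp$ and $h=h'+O(\e^2)$, the $\mathcal C$-component of $\zeta$ is $O(\e^2)|\zeta|$. On each fiber, the connection is within $O(\e)$ of the split one. So the Poincar\'e inequality on the fibers applies to $\zeta$, and for cutoff functions $\chi$ on the base,
\[
\int\chi^2|\zeta|^2\leq C\e^2\int\chi^2|\nabla\zeta|^2\leq C\e^2\int|\nabla\chi|^2|\zeta|^2 .
\]
Consequently, shrinking $\Omega$ by a distance $C\e$ at least halves $\int_{X_\Omega}|\zeta|^2$. After $c/\e$ steps, this integral is at most $Ce^{-c'/\e}$. Interpolation with the uniform $C^j$ bounds proves (iii).
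\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
The set $B^s$ is Zariski open. Take $Y=B$, $Y^\circ=B^s$, $\tX=X$ and $S=V$. Normalize the fiberwise HYM metrics $K_\e$ by $\det K_\e=\det H_\e$. Then $v=0$ in the proof of Proposition~\ref{vert}. So Lemma~\ref{line} is not needed, and $Y^\circ$ need not be shrunk. That proof gives $h\leq C$ locally, and hence $h\geq C^{-1}$ because $\det h=1$.

Apply Proposition~\ref{grad} with $g_\e=\Id$ and $\phi_{\nu,\e}=0$. Every subsequence of $h$ has a further subsequence converging smoothly to an endomorphism which is parallel on the fibers. By stability the limit is scalar, and its determinant is one. Thus $h\to\Id$, and $H_\e$ converges to $K_0$.
\end{proof}

\end{document}
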